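\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical order for fractional Dirichlet problems]{The critical order for fractional Dirichlet problems with smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the orders for which smooth coefficients are enough to make a fractional diffusion problem well-posed. The jump kernel is a stable L\'evy measure of index $\alpha$, multiplied by a nonnegative coefficient that is twice differentiable in the position and measurable in the jump. No ellipticity or symmetry is assumed. If $\alpha\le 3/2$, the operator generates a unique Feller process, and the space-time fractional Dirichlet problem is well-posed on every bounded domain with a barrier. For every $3/2<\alpha<2$, in two or more dimensions, there is an operator with infinitely differentiable coefficients that generates no Feller process, and whose Dirichlet problem has no solution for some smooth initial function.
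\end{abstract}

\maketitle

\section{Introduction}

Fractional diffusion equations describe particles that make long jumps and take long rests. In a heterogeneous medium the jump rates depend on position, and in a computation the medium is bounded. This leads to Dirichlet problems with variable coefficients \cite{MST,MT}, whose well-posedness was raised as an open problem by Defterli et al.\ \cite{Def}. Baeumer, Luks and Meerschaert \cite{BLM} solved such problems on regular domains, provided that the spatial operator generates a doubly Feller process and smooth functions form a core. They observe that hypotheses of this kind must be checked case by case \cite[Remark 2.1]{BLM}, and they leave them open for a standard test problem \cite[Example 4.9]{BLM}.

Behind this difficulty lies an older question. Courr\`ege \cite{Cou} showed that a Feller generator whose domain contains the test functions is a L\'evy-type operator. Does the converse hold when the coefficients are smooth? For differential operators it does. By a theorem of Oleinik \cite{Ole}, see also \cite[Chapter 3]{SV}, two bounded derivatives suffice, however badly the diffusion degenerates.

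For jump operators there is a large theory under ellipticity assumptions, see for example \cite{AK,BT,BSW,CZ,DJK,Hoh,KKS}. Without ellipticity, Lipschitz jump rates suffice when the small jumps are summable, that is, below order one \cite{BGR,Gra}. At higher orders, the results we know require more structure. They assume a Lipschitz transport of the jumps \cite{GMS,Kol11,Tsu}, or a decomposition of the symbol into finitely many products of a special kind \cite{Kol04}. The example of nonuniqueness in Barlow et al.\ \cite[Section 6]{BBCK} has a discontinuous kernel.

In this paper we answer the question for jump kernels $\kappa(x,y)\phi(dy)$, where $\phi$ is any $\alpha$-stable L\'evy measure and $\kappa\ge0$ has two bounded derivatives in $x$. The critical order is
\[\alpha=3/2 .\]
For $\alpha\le3/2$ the operator always generates a Feller process, the test functions are a core, and the martingale problem is well-posed (Theorem \ref{main}). For every $\alpha>3/2$ and $d\ge2$, all three conclusions can fail, even when $\kappa$ has bounded $x$-derivatives of every order (Theorem \ref{counter}). Thus the converse of Courr\`ege's theorem is false for smooth symbols. The same threshold governs the space-time fractional Dirichlet problem (Theorem \ref{FDP}). It is attained by operators that jump along the coordinate axes. For the rotation invariant measure $\phi$ we obtain a $C^2$ counterexample only when $\alpha>5/3$, and we do not settle the range $3/2<\alpha\le5/3$. Nor do we know whether a counterexample exists on the line.

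The positive result rests on an estimate of two derivatives in $L^p$. It follows the method of Bernstein and Oleinik, for which nonlocal versions appear in Cabr\'e et al.\ \cite{CDV}. The new difficulty is resonance. A jump $y$ does not damp a wave of frequency $\xi$ when $\xi\cdot y\in2\pi\mathbb Z$, yet the drift that compensates the jump can still sharpen the wave. Lemma \ref{resonance} shows that this costs $|y|^{3/2}$ on average. The counterexamples use resonance to carry a wave to infinite frequency in finite time. Such cascades are familiar from Depauw's example for transport equations \cite{Dep}. Lattice jumps that are invisible to a fast oscillation also occur in the recent work of Sun \cite{Sun} on Hunt's hypothesis for L\'evy processes.

\section{The generator of a degenerate jump process}\label{sec2}

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_p$ for the norm in $L^p(\Rd)$. A Feller semigroup is a strongly continuous semigroup of positive contractions on $C_0(\Rd)$. Fix $0<\alpha<2$ and a probability measure $M$ on the unit sphere, and let
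\begin{equation}\label{phi}
\phi(dy)=r^{-1-\alpha}\,dr\,M(d\theta),\qquad y=r\theta .
\end{equation}
We study the operator
\begin{equation}\label{L}
Lf(x)=l(x)\cdot\nabla f(x)+\int\big[f(x+y)-f(x)-y\cdot\nabla f(x)I_{B_1}(y)\big]N(x,dy),
\end{equation}
where $B_1$ is the open unit ball and $N(x,dy)=\kappa(x,y)\phi(dy)$. The function $\kappa$ is Borel measurable, and
\begin{equation}\label{C2}
\kappa\ge0,\qquad \|l\|_{C_b^2(\Rd)}+\sup_y\|\kappa(\cdot,y)\|_{C_b^2(\Rd)}<\infty .
\end{equation}
Then $L$ maps $C_c^\infty(\Rd)$ into $C_0(\Rd)$, and $Lf(x)\le0$ whenever $f\in C_b^2(\Rd)$ has a global maximum at $x$. A solution to the martingale problem is a law on c\`adl\`ag paths in $\Rd$ under which $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for every $f\in C_c^\infty(\Rd)$.

We will assume one of the following conditions:
\begin{itemize}
\item[(A)] $\alpha\le3/2$;
\item[(B)] there is a constant $C$ such that $\kappa(x,y)\le C\kappa(x,ty)$ for all $x\in\Rd$, $|y|<1$ and $1/2\le t\le1$.
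\end{itemize}
Case (A) is our main concern. Condition (B) rules out resonance, and is closer to the setting of stochastic differential equations \cite{Kol11,Tsu}. We include it for use in Section \ref{sec5}.

First we regularize $L$. For $0<\eps<1/3$, let $l_\eps$ and $\kappa_\eps$ be the convolutions in $x$ of $l$ and $\kappa$ with a smooth probability density supported in $|x|\le\eps$. They satisfy \eqref{C2}, and (B) if it is assumed, with the same constants. Define $L_\eps$ by \eqref{L} using $l_\eps$, $\kappa_\eps$ and the finite measure
\[\phi_\eps(dy)=\max(r,\eps)^{-1-\alpha}\,dr\,M(d\theta).\]
In this section, constants never depend on $\eps$. Put $\Lambda_\eps=1$ if $\alpha<3/2$ or (B) holds, and $\Lambda_\eps=\log(1/\eps)$ otherwise.

Let $s_y(x)=\kappa_\eps(x,y)^{1/2}$. By Taylor's formula, a nonnegative function $k\in C_b^2(\Rd)$ satisfies Glaeser's inequality $|\nabla k|^2\le2\|\nabla^2k\|\,k$. Hence
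\begin{equation}\label{glaeser}
|\nabla_x\kappa_\eps(x,y)|\le Cs_y(x),\qquad s_y(x)\le C,\qquad |s_y(x+h)-s_y(x)|\le C|h| .
\end{equation}
In particular,
\begin{equation}\label{shift}
\|s_y\,g(\cdot+h)\|_2\le\|s_yg\|_2+C|h|\,\|g\|_2 .
\end{equation}
Write $\Delta_hg=g(\cdot+h)-g$. For a vector-valued function $g\in L^2(\Rd)$, define
\begin{align*}
\cE(g)&=\int_{B_1}\|s_y\Delta_yg\|_2^2\,\phi_\eps(dy),\\
\cR(g)&=\int_{B_1}|y|\int_0^1\int_\Rd s_y|\Delta_{ty}g|^2\,dx\,dt\,\phi_\eps(dy).
\end{align*}
The form $\cE$ is the dissipation produced by the jumps, and $\cR$ is the error produced by differentiating $\kappa$. The error involves the whole segment from $x$ to $x+y$, while the dissipation only sees its endpoints. The next result compares them.

\begin{lemma}\label{resonance}
Assume \eqref{C2}, and either {\rm(A)} or {\rm(B)}. For every $\eta>0$ there is a constant $C_\eta$ such that
\[\cR(g)\le\eta\,\cE(g)+C_\eta\Lambda_\eps\|g\|_2^2\quad\text{for all $g\in L^2(\Rd)$.}\]
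\end{lemma}

\begin{proof}
It suffices to prove this for small $\eta$, with $C\eta$ in place of $\eta$. Fix $y\in B_1$ and $0<t<1$, and put
\[G=\Delta_{ty}g,\qquad F=s_yG,\qquad I=|y|\int s_y|G|^2\,dx=|y|\int F\cdot G\,dx .\]
Let $\omega(\xi)=|y|+|e^{i\xi\cdot y}-1|^2$. Using the unitary Fourier transform,
\begin{align*}
I&\le\eta\int\omega|\hat F|^2\,d\xi+\frac{|y|^2}{4\eta}\int\frac{|\hat G|^2}{\omega}\,d\xi\\
&=\eta|y|\,\|F\|_2^2+\eta\|\Delta_yF\|_2^2+\frac{|y|^2}{4\eta}\int\frac{|\hat G|^2}{\omega}\,d\xi .
\end{align*}
Since $s_y$ is bounded, the first term is at most $I/2$ for small $\eta$. Since $\Delta_y$ and $\Delta_{ty}$ commute, \eqref{glaeser} and \eqref{shift} give
\[\|\Delta_yF\|_2\le\|s_y\Delta_{ty}\Delta_yg\|_2+C|y|\,\|g\|_2\le2\|s_y\Delta_yg\|_2+C|y|\,\|g\|_2 .\]
Also $|\hat G|\le2\min(1,|\xi\cdot y|)|\hat g|$. Integrating in $t$ and $y$, we obtain
\begin{equation}\label{Rbound}
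\cR(g)\le C\eta\,\cE(g)+C\|g\|_2^2+\frac C\eta\iint\Theta(|\xi\cdot\theta|)\,|\hat g(\xi)|^2\,M(d\theta)\,d\xi,
\end{equation}
where
\[\Theta(\tau)=\int_0^1\frac{r^2\min(1,r^2\tau^2)}{r+|e^{ir\tau}-1|^2}\,\max(r,\eps)^{-1-\alpha}\,dr .\]

If $r\tau\le1$, then $|e^{ir\tau}-1|\ge r\tau/2$. This part of the integral is therefore at most $4\int_0^1r^{1-\alpha}dr$. Cover the rest by the intervals $[b,2b]$ with $b=2^k/\tau<1$, $k=0,1,\ldots$. Each interval is covered by at most $Cb\tau$ periods of $e^{ir\tau}$, so
\[\int_b^{2b}\frac{dr}{b+|e^{ir\tau}-1|^2}\le Cb\int_{-\pi}^{\pi}\frac{dv}{b+v^2}\le Cb^{1/2}.\]
It follows that
\begin{equation}\label{Theta}
\Theta(\tau)\le C+C\sum_b b^{5/2}\max(b,\eps)^{-1-\alpha}.
\end{equation}
The terms with $b<\eps$ add up to at most $C\eps^{3/2-\alpha}$, and the others equal $b^{3/2-\alpha}$. Hence $\Theta\le C$ if $\alpha<3/2$, and $\Theta\le C\log(1/\eps)$ if $\alpha=3/2$. This proves case (A).

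Now assume (B), and start instead from
\[I\le\eta\|s_y\Delta_{ty}g\|_2^2+\eta^{-1}|y|^2\|g\|_2^2 .\]
If $t\ge1/2$, then $s_y\le Cs_{ty}$, and the substitution $y\mapsto y/t$ shows that
\begin{equation}\label{caseB}
\int_{B_1}\|s_y\Delta_{ty}g\|_2^2\,\phi_\eps(dy)\le C\,\cE(g).
\end{equation}
If $t<1/2$, write $\Delta_{ty}g=\Delta_yg-(\Delta_{(1-t)y}g)(\cdot+ty)$ and use \eqref{shift}. This gives \eqref{caseB} with an additional term $C\|g\|_2^2$, and the lemma follows.
\end{proof}

For a function $u$ in the Sobolev space $W^{2,p}=W^{2,p}(\Rd)$, collect its derivatives into one vector $\mathbf Du=(u,\nabla u,\nabla^2u)$, and put $\|u\|_{2,p}=\|\mathbf Du\|_p$.

\begin{lemma}\label{apriori}
Assume \eqref{C2}, and either {\rm(A)} or {\rm(B)}. Let $2\le p<\infty$, suppose that $u\in W^{k,p}$ for every $k$, and put $V=\mathbf Du$. Then
\[\int|V|^{p-2}V\cdot\mathbf D(L_\eps u)\,dx\le C\Lambda_\eps\|V\|_p^p .\]
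\end{lemma}

\begin{proof}
For a vector $a$, let $j(a)=|a|^{p-2}a$ and $\psi(a)=|a|^{p/2-1}a$. We use the standard inequalities
\begin{gather}
|b|^p-|a|^p-p\,j(a)\cdot(b-a)\asymp(|a|+|b-a|)^{p-2}|b-a|^2\asymp|\psi(b)-\psi(a)|^2,\label{E1}\\
|j(b)-j(a)|\le C(|a|+|b-a|)^{p-2}|b-a|,\notag
\end{gather}
whose constants depend only on $p$. They imply
\begin{gather}
|j(a)|\,|b-a|\le C|\psi(a)|\,|\psi(b)-\psi(a)|,\label{E2}\\
|j(b)-j(a)|\,|c-a|\le C|\psi(b)-\psi(a)|^2+C|\psi(c)-\psi(a)|^2 .\label{E3}
\end{gather}
For \eqref{E3}, bound the left-hand side by $C(|a|+m)^{p-2}m^2$, where $m$ is the larger of $|b-a|$ and $|c-a|$. Put $g=\psi(V)$, so that $\|g\|_2^2=\|V\|_p^p$.

The jumps with $|y|\ge1$ define a bounded operator on $W^{2,p}$. For the drift, $\mathbf D(l_\eps\cdot\nabla u)=l_\eps\cdot\nabla V+O(|V|)$, and we can integrate by parts. Both contribute at most $C\|g\|_2^2$.

For $|y|<1$, let
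\[T_yv=\Delta_yv-y\cdot\nabla v=y\cdot\int_0^1\Delta_{ty}\nabla v\,dt,\]
and write $k=\kappa_\eps(\cdot,y)$. The product rule gives
\begin{equation}\label{product}
\mathbf D(kT_yu)=kT_yV+A\int_0^1\Delta_{ty}V\,dt+(0,0,\nabla^2k\,T_yu).
\end{equation}
Here $A=A(x)$ is a matrix whose entries are fixed linear combinations of the products $y_i\partial_jk(x)$. By \eqref{C2} and \eqref{glaeser},
\[|A|\le C|y|s_y\quad\text{and}\quad|\Delta_hA|\le C|y|\,|h| .\]
We multiply each term in \eqref{product} by $j(V)$ and integrate in $x$.

The last term contributes at most $C|y|^2\|g\|_2^2$, because $\|T_yu\|_p\le|y|^2\|V\|_p$.

For the first term, \eqref{E1} yields $j(V)\cdot T_yV\le p^{-1}T_y|V|^p-2c|\Delta_yg|^2$ for some $c>0$. Moreover $\int k\,T_y|V|^p\,dx=\int|V|^p\,T_{-y}k\,dx$, and $|T_{-y}k|\le C|y|^2$. So this term contributes at most
\[-2c\|s_y\Delta_yg\|_2^2+C|y|^2\|g\|_2^2 .\]

For the middle term, use the identity
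\[\int_0^1\Delta_{ty}\,dt=\frac12\Delta_y-\frac12\int_0^1\Delta_{ty}\Delta_{(1-t)y}\,dt .\]
By \eqref{E2},
\[\Big|\int j(V)\cdot A\Delta_yV\,dx\Big|\le C|y|\int s_y|g|\,|\Delta_yg|\,dx\le c\|s_y\Delta_yg\|_2^2+C|y|^2\|g\|_2^2 .\]
In the other part, move $\Delta_{ty}$ onto $A^Tj(V)$, where it becomes $\Delta_{-ty}$. When it falls on $A$ we use H\"older's inequality, and when it falls on $j(V)$ we use \eqref{E3}. This gives
\begin{multline*}
\Big|\int j(V)\cdot A\Delta_{ty}\Delta_{(1-t)y}V\,dx\Big|\\
\le C|y|^2\|g\|_2^2+C|y|\int s_y\big(|\Delta_{-ty}g|^2+|\Delta_{(1-t)y}g|^2\big)\,dx .
\end{multline*}
Since $s_y$ is Lipschitz, a translation replaces $\Delta_{-ty}$ by $\Delta_{ty}$ at the cost of another $C|y|^2\|g\|_2^2$.

Integrating in $t$ and $y$, we arrive at
\[\int j(V)\cdot\mathbf D(L_\eps u)\,dx\le-c\,\cE(g)+C\,\cR(g)+C\|g\|_2^2 .\]
Now apply Lemma \ref{resonance} with $\eta=c/C$.
\end{proof}

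We can now prove the analogue of Oleinik's theorem. At $\alpha=3/2$ the estimate loses a logarithm. As for transport by a log-Lipschitz vector field \cite{BC}, this loss is harmless over a short time.

\begin{theorem}\label{main}
Assume \eqref{C2}, and suppose that $\alpha\le3/2$ or that {\rm(B)} holds. Then the closure of $(L,C_c^\infty(\Rd))$ generates a conservative Feller semigroup $P_t$. In particular, $C_c^\infty(\Rd)$ and $C_0^2(\Rd)$ are cores. For every initial law, the associated Feller process is the only solution to the martingale problem.
\end{theorem}

\begin{proof}
Choose $p\ge2$ so large that $\nu:=2-d/p>\max(1,\alpha)$. Morrey's inequality gives
\[\|u\|+\|\nabla u\|+|y|^{-\nu}\|T_yu\|\le C\|u\|_{2,p}.\]
Hence $L$ is a bounded operator from $W^{2,p}$ to $C_0(\Rd)$, and with $a=\min(1,\nu-\alpha)$ we have
\begin{equation}\label{consistent}
\|(L-L_\eps)u\|\le C\eps^{a}\|u\|_{2,p}.
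\end{equation}

The operator $L_\eps$ is the sum of a $C_b^\infty$ vector field and an operator that is bounded on every $W^{k,p}$. So for $f\in C_c^\infty(\Rd)$ the problem $\partial_tu_\eps=L_\eps u_\eps$, $u_\eps(0)=f$, has a solution that lies in $C^1([0,\infty);W^{k,p})$ for every $k$. The maximum principle gives $\|u_\eps(t)\|\le\|f\|$. Lemma \ref{apriori} and Gronwall's inequality give
\begin{equation}\label{growth}
\|u_\eps(t)\|_{2,p}\le e^{C_0\Lambda_\eps t}\|f\|_{2,p}\le\eps^{-C_0t}\|f\|_{2,p}.
\end{equation}
Put $T=a/(2C_0)$, which does not depend on $f$. Then \eqref{consistent} shows that
\begin{equation}\label{residual}
\sup_{0\le t\le T}\|(L-L_\eps)u_\eps(t)\|\to0\quad\text{as $\eps\to0$.}
\end{equation}

Suppose that a finite signed measure $m$ annihilates $(1-L)C_c^\infty(\Rd)$. By density it annihilates $(1-L)W^{2,p}$. Therefore
\[\frac d{dt}\int u_\eps(t)\,dm=\int u_\eps(t)\,dm+\int(L_\eps-L)u_\eps(t)\,dm .\]
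By \eqref{residual}, $\int u_\eps(T)\,dm\to e^T\int f\,dm$. Hence $|\int f\,dm|\le e^{-T}|m|(\Rd)\|f\|$ for every test function $f$, which forces $m=0$. Thus $(1-L)C_c^\infty(\Rd)$ is dense in $C_0(\Rd)$.

The Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{EK} states that a densely defined operator with this range property and the positive maximum principle is closable, and that its closure generates a Feller semigroup. The same range property gives uniqueness for the martingale problem \cite[Theorem 4.4.1]{EK}. If $\chi\in C_c^\infty(\Rd)$ equals one near the origin, then $\|L[\chi(\cdot/n)]\|\to0$, so the semigroup is conservative. Finally, $L$ is bounded from $C_0^2(\Rd)$ to $C_0(\Rd)$, so $C_0^2(\Rd)$ lies in the domain of the closure.
\end{proof}

\begin{remark}\label{regular}
If $\alpha<3/2$ or (B) holds, then $\Lambda_\eps=1$, and \eqref{residual} is true for every $T$. Duhamel's formula gives $u_\eps(t)\to P_tf$ uniformly, and then \eqref{growth} yields $\|P_tf\|_{2,p}\le e^{C_0t}\|f\|_{2,p}$. So the generator can be evaluated at $P_tf$ by the pointwise formula \eqref{L}. Note also that the proofs use \eqref{phi} only on $B_1$. Outside $B_1$, the measure $\phi$ may be any finite measure.
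\end{remark}

\begin{remark}
A very weak lower bound also suffices. Suppose that $\alpha>3/2$, and that $\kappa(x,y)\ge c|y|^\gamma$ for $|y|<1$ and some $\gamma<3/2$. With $m=\min(\tau,1/\eps)$, the estimate \eqref{Theta} gives $\Theta(\tau)\le C+Cm^{\alpha-3/2}$. For $m\ge2$ we also have
\[\int_{1/m}^{2/m}|e^{ir\tau}-1|^2r^{\gamma-1-\alpha}\,dr\ge c\,m^{\alpha-\gamma}.\]
By Plancherel's theorem, the last term in \eqref{Rbound} is then at most $\eta\,\cE(g)+C_\eta\|g\|_2^2$. Hence Theorem \ref{main} holds in this case too.
\end{remark}

\section{Smooth operators without a Feller process}\label{sec3}

In this section we show that the order $3/2$ cannot be raised. Let $d\ge2$. Call $L$ \emph{obstructed} if, for every open neighborhood $O$ of the origin, there exist $\lambda>0$, $f\in C_c^\infty(O)$, functions $F_n^\pm\in C_c^2(O)$ and points $x_n^\pm\to0$ such that
\begin{equation}\label{obstructed}
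F_n^\pm(x_n^\pm)\ge1\quad\text{and}\quad(\lambda-L)F_n^+\le f\le(\lambda-L)\big(\tfrac54-F_n^-\big)\ \text{ on $\Rd$.}
\end{equation}
A solution to $\lambda u-Lu=f$ would then be at least $1$ at $x_n^+$ and at most $1/4$ at $x_n^-$, so it could not be continuous.

The next lemma produces an obstruction from a phase that is almost conserved. Write $x=(x',z)$ with $z=x_d$, and put
\[R=R(z)=2^{1/z},\qquad U=\{x:0<z<1,\ |x'|<z^2/24\}.\]
Any positive power of $R$ dominates every power of $1/z$ as $z\searrow0$.

\begin{lemma}\label{phase}
Assume \eqref{C2}. Let $\Phi\in C^\infty(U)$ be real, with $\Phi(0,z)\to-\infty$ as $z\searrow0$. Suppose that for all small $z>0$ and all $|x'|\le R^{-2/5}$ we have
\begin{equation}\label{cusp}
\begin{gathered}
l(x)=e_d,\qquad N(x,\Rd)\le CR,\qquad N(x,\{|y|>C/R\})=0,\\
|Le^{i\Phi}(x)|\le C .
\end{gathered}
\end{equation}
Then $L$ is obstructed.
\end{lemma}

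\begin{proof}
For small $z$, the jumps from such a point $x$ stay in $U$, so $Le^{i\Phi}(x)$ makes sense. Let $\mu\ge5$ and $0\le\eps\le1$, and define on $U$
\[H_\eps=\sqrt z-\mu z-(|x'|^2+\eps)R^{9/10},\qquad G_\eps^\pm=\pm2\cos\Phi-1+H_\eps .\]
Since $\sqrt z-\mu z\le1/20$, we have $G_\eps^\pm\le21/20$. Wherever $G_\eps^\pm\ge0$,
\begin{equation}\label{support}
z\le2/\mu,\qquad(|x'|^2+\eps)R^{9/10}\le2,\qquad\pm\cos\Phi>0 .
\end{equation}
Fix $\mu$ so large that all these points lie in $O$ and in the region where \eqref{cusp} holds, and that $R^{-2/5}<z^2/24$ for $z\le2/\mu$. For $\eps>0$, the set $\{G_\eps^\pm\ge0\}$ is then compact. So $F_\eps^\pm=\max(G_\eps^\pm,0)^3$, extended by zero, belongs to $C_c^2(O)$.

Let $G=G_\eps^\pm$ and $F=F_\eps^\pm$, and suppose that $G(x)>0$. Since $R$ is decreasing, $\partial_zH_\eps\ge1/(2\sqrt z)-\mu$. Within distance $C/R$ of $x$ we have $|\nabla^2H_\eps|\le Cz^{-4}R^{9/10}$. So the integral part of $LH_\eps(x)$ is bounded in absolute value by
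\[CR\cdot R^{-2}\cdot z^{-4}R^{9/10}\le C .\]
Together with \eqref{cusp}, this shows that $LG(x)\ge1/(2\sqrt z)-C_1$, where $C_1$ does not depend on $\eps$. By convexity $LF(x)\ge3G(x)^2LG(x)$, and hence
\[(\lambda-L)F\le G^2\Big(\lambda G+3C_1-\frac3{2\sqrt z}\Big)\quad\text{on $\{G>0\}$.}\]
At every other point of $\Rd$, the function $F$ has a global minimum equal to zero, so $(\lambda-L)F\le0$.

Since $(21/20)^3<5/4$, we can fix $\lambda$ so large that $(\lambda-L)F\le5\lambda/4$. Then we can fix $z_*>0$ so that $(\lambda-L)F\le0$ for $z\le z_*$. Neither choice depends on $\eps$. The sets $K^\pm=\{G_0^\pm\ge0,\ z\ge z_*\}$ are compact subsets of $O$, and they are disjoint by \eqref{support}. We have shown that
\[(\lambda-L)F_\eps^\pm\le\tfrac54\lambda\,I_{K^\pm}.\]
Choose $f\in C_c^\infty(O)$ with $0\le f\le5\lambda/4$, such that $f=5\lambda/4$ on $K^+$ and $f=0$ on $K^-$. Then the two inequalities for $f$ in \eqref{obstructed} hold for every $\eps>0$.

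Since $\Phi(0,z)\to-\infty$, there are points $x_n^\pm=(0,z_n^\pm)\to0$ with $\cos\Phi(x_n^\pm)=\pm1$ and $z_n^\pm<\mu^{-2}$. There $G_0^\pm>1$. So we may take $F_n^\pm=F_{\eps_n}^\pm$ with $\eps_n$ small enough.
\end{proof}

The critical order can now be explained. Jumps of length $1/R$ must occur at rate $R$ in order to produce a compensating drift of size one. To preserve the phase, their lengths must lie in a window of relative width $R^{-1/2}$. Along a ray, the stable measure of this window is of order $R^{\alpha-1/2}$. This exceeds $R$ exactly when $\alpha>3/2$.

\begin{theorem}\label{counter}
Let $d\ge2$, and assume one of the following:
\begin{itemize}
\item[(i)] $3/2<\alpha<2$, and $M$ has atoms at two linearly independent points;
\item[(ii)] $5/3<\alpha<2$, and $M$ is uniform on the sphere.
\end{itemize}
Then there is an obstructed operator \eqref{L} that satisfies \eqref{C2}, with $l$ constant. In case {\rm(i)}, all $x$-derivatives of $\kappa$ exist and are bounded. No Feller generator extends $(L,C_c^\infty(\Rd))$, and the martingale problem started at the origin has more than one solution.

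These conclusions persist when the coefficients are changed for $x$ outside a neighborhood of the origin, as long as \eqref{C2} holds.
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma \ref{phase}, which only involve $x$ near the origin. Take $l=e_d$. Let $Y,Y_1,\ldots,Y_d$ be independent random variables with an even density $\varrho\in C_c^\infty(-1,1)$. Let $\zeta$ be a smooth function supported in the open unit ball of $\R^{d-1}$, with $0\le\zeta\le1$ and $\zeta(x')=1$ for $|x'|\le1/2$.

\smallskip
\emph{Case} (i). All the jumps below are small, so the cutoff $I_{B_1}$ plays no role, and we may use any linear coordinates. Choose them so that the two atoms point along
\[v_1=(e_1+e_d)/2\quad\text{and}\quad v_2=e_1 .\]
On the ray $\{rv_j:r>0\}$, the measure $\phi$ is a positive multiple of $r^{-1-\alpha}dr$.

Take a smooth convex function $\sigma$ with $\sigma(t)=0$ for $t\le-1$ and $\sigma(t)=t$ for $t\ge1$. For $|a|\le1$, put
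\[\varphi(a,b)=2a+\sigma(b-a+3)-\sigma(b-3).\]
Then $0\le\partial_b\varphi\le1$, and
\begin{equation}\label{prism}
\begin{aligned}
\varphi&=2a&&\text{for $b\le-5$},&\qquad\tfrac12(\partial_a+\partial_b)\varphi&=1&&\text{for $b\le2$},\\
\varphi&=a+6&&\text{for $b\ge4$},&\partial_a\varphi&=1&&\text{for $b\ge-1$}.
\end{aligned}
\end{equation}
Thus $\varphi$ changes its frequency by a factor of two, while at each point it is affine along $v_1$ or $v_2$.

We stack rescaled copies of $\varphi$. Let $z_n$ be the midpoint of $[1/(n+1),1/n]$, and let $h_n=1/(12n(n+1))$. On the slab $1/(n+1)\le z\le1/n$, use the coordinates $a=x_1/h_n$ and $b=(z-z_n)/h_n\in[-6,6]$. Note that $|a|\le1$ on the part of $U$ in this slab. Define there
\[\Phi=2^nh_n\varphi(a,b)+c_n,\qquad c_1=0,\qquad c_{n+1}=c_n-6\cdot2^{n+1}h_{n+1}.\]
By \eqref{prism}, $\Phi=2^{n+1}x_1+c_n$ on both sides of the interface $z=1/(n+1)$. So $\Phi\in C^\infty(U)$. Also $\Phi(0,z)$ is monotone and $c_n\to-\infty$, so $\Phi(0,z)\to-\infty$.

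Choose a smooth partition of unity $\chi_1+\chi_2=1$ on $\R$, with $\chi_1(b)=0$ for $b\ge1$ and $\chi_2(b)=0$ for $b\le0$. Define the jump rates
\[q_{n,j}(x)=\frac{2^n}{2\pi}\,\zeta(x'/h_n)\,\chi_j(b)\,\partial_b\varphi(a,b),\qquad j=1,2 .\]
These are nonnegative test functions, supported where $|b|\le5$. Let $Q_{n,j}$ be the law of $2^{-n}(2\pi+2^{-n/2}Y)v_j$. For a large $n_0$, set
\[N(x,dy)=\sum_{n\ge n_0}\sum_{j=1}^2q_{n,j}(x)\,Q_{n,j}(dy).\]
The density of $Q_{n,j}$ with respect to $\phi$ is at most $C2^{3n/2}2^{-n(1+\alpha)}$. The derivatives of order $k$ of $q_{n,j}$ are at most $C_k2^nn^{2k}$. Hence $N=\kappa\phi$, where
\[\sup_y\|\kappa(\cdot,y)\|_{C_b^k}\le C_k\sum_nn^{2k}2^{n(3/2-\alpha)}<\infty\quad\text{for every $k$.}\]

Now let $x$ lie in the $n$th slab, with $n$ large and $|x'|\le R^{-2/5}$. Then $2^n\le R\le2^{n+1}$, and $q_{n,1}(x)+q_{n,2}(x)=\partial_z\Phi(x)/(2\pi)$. The first line of \eqref{cusp} follows. The jumps are much shorter than $h_n$. So if $q_{n,j}(x)>0$ and $rv_j$ lies in the support of $Q_{n,j}$, then \eqref{prism} gives
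\[\Phi(x+rv_j)-\Phi(x)=rv_j\cdot\nabla\Phi(x)=2^nr .\]
Since $Y$ is symmetric,
\begin{align*}
e^{-i\Phi}Le^{i\Phi}&=i\partial_z\Phi+\frac{\partial_z\Phi}{2\pi}\,\E\Big[e^{i2^{-n/2}Y}-1-i(2\pi+2^{-n/2}Y)\Big]\\
&=\frac{\partial_z\Phi}{2\pi}\,\E\big[\cos(2^{-n/2}Y)-1\big].
\end{align*}
This is bounded, because $0\le\partial_z\Phi\le2^n$. So \eqref{cusp} holds.

\smallskip
\emph{Case} (ii). Choose $\gamma$ with $1/3<\gamma<\min\{2/5,(\alpha-1)/2\}$, and put
\[\delta=\delta(z)=R^{-\gamma},\qquad\Phi=R\,(x_1-2\delta).\]
Then $\Phi(0,z)\to-\infty$. For $|x'|\le\delta$,
\[0<\partial_z\Phi=|R'|\big(2(1-\gamma)\delta-x_1\big)\le Cz^{-2}R\delta .\]
For small $z>0$, let $N(x,\cdot)$ be $q(x):=\zeta(x'/\delta)\partial_z\Phi(x)/(2\pi)$ times the law of
\[y=R^{-1}(2\pi+\delta Y_1,Y_2,\ldots,Y_d).\]
Cut this off smoothly for larger $z$, and put $N(x,\cdot)=0$ for $z\le0$. For small $z>0$,
\[\kappa(x,y)=c_d\,|y|^{d+\alpha}\,q(x)\,\frac{R^d}{\delta}\,\varrho\Big(\frac{Ry_1-2\pi}{\delta}\Big)\prod_{i=2}^d\varrho(Ry_i).\]
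On the support we have $|y|\le C/R$, and each $x$-derivative costs at most a factor $Cz^{-2}\delta^{-1}$. So $\kappa$ and its first two $x$-derivatives are at most $Cz^{-6}R^{1-\alpha+2\gamma}$. This tends to zero with $z$, and \eqref{C2} follows.

Let $z$ be small and $|x'|\le R^{-2/5}$. Then $q=\partial_z\Phi/(2\pi)$, and the first line of \eqref{cusp} holds. For the jump $y$ above,
\[y\cdot\nabla\Phi(x)=2\pi+Z,\qquad Z=\delta Y_1+R^{-1}\partial_z\Phi(x)\,Y_d .\]
The variable $Z$ is symmetric, and $|Z|\le Cz^{-2}\delta$. By Taylor's formula, $\Phi(x+y)-\Phi(x)$ differs from $2\pi+Z$ by at most $Cz^{-4}/R$. The calculation in case (i) now gives
\[|Le^{i\Phi}(x)|\le q(x)\big(\E[1-\cos Z]+Cz^{-4}/R\big)\le Cz^{-6}(R\delta^3+\delta).\]
This is bounded since $\gamma>1/3$, so \eqref{cusp} holds again.

\smallskip
\emph{Consequences.} In both cases $L$ is obstructed. Let $\lambda$, $f$, $F_n^\pm$ and $x_n^\pm$ be as in \eqref{obstructed}. A Feller generator $A$ that extends $(L,C_c^\infty(\Rd))$ is closed, so it agrees with $L$ on $C_c^2(\Rd)$. Since $\lambda(\lambda-A)^{-1}$ is a positive contraction, \eqref{obstructed} gives
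\[F_n^+\le(\lambda-A)^{-1}f\le\tfrac54-F_n^- .\]
Then $(\lambda-A)^{-1}f$ is discontinuous at the origin, which is impossible.

The martingale problem has a solution from every point, because $L$ maps $C_c^\infty(\Rd)$ into $C_0(\Rd)$ and satisfies the positive maximum principle. Solutions with convergent starting points have a subsequence that converges weakly to a solution. For both facts see \cite[Section 4.5]{EK}; explosion is excluded by the cutoff used at the end of the proof of Theorem \ref{main}. By \eqref{obstructed}, the quantity $\E\int_0^\infty e^{-\lambda t}f(X_t)\,dt$ is at least $1$ for any solution started at $x_n^+$, and at most $1/4$ for any solution started at $x_n^-$. It is continuous under weak convergence. Passing to the limit yields two different solutions started at the origin.
\end{proof}

\begin{remark}
In case (i), the symbol $-e^{-i\xi\cdot x}Le^{i\xi\cdot x}$ is infinitely differentiable in $(x,\xi)$. For every $\eta>0$, it and all its derivatives are $O(1+|\xi|^{1+\eta})$, because $\sum_n2^nn^{2k}2^{-n(1+\eta)}<\infty$. So no amount of smoothness of a negative definite symbol guarantees that a Feller process exists, at any order above one.
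\end{remark}

\section{Fractional Dirichlet problems}\label{sec4}

Let $\Omega\subset\Rd$ be a bounded domain. Functions in $C_0(\Omega)$ are extended by zero. In this section the coefficients only need to be smooth inside $\Omega$. We assume that
\begin{equation}\label{local}
\begin{gathered}
\text{$l$ and $\kappa$ are bounded, and $\chi l$, $\chi\kappa$ satisfy \eqref{C2}}\\
\text{for every nonnegative $\chi\in C_c^\infty(\Omega)$.}
\end{gathered}
\end{equation}
A degenerate process need not be strong Feller, so the results of \cite{BLM} do not apply directly. We take the description of the killed generator in \cite[Theorems 2.5 and 2.7]{BLM} as our definition, and use the classical method of barriers.

Let $U\subset\Omega$ be open, $u\in C_0(\Rd)$ and $g\in C(U)$. We say that \emph{$Lu=g$ in $U$} if there are $u_n\in C_c^\infty(\Rd)$ such that $u_n\to u$ uniformly on $\Rd$ and $Lu_n\to g$ uniformly on compact subsets of $U$. Define
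\[\D(L_\Omega)=\{u\in C_0(\Omega):Lu=g\text{ in $\Omega$ for some $g\in C_0(\Omega)$}\},\qquad L_\Omega u=g .\]
For $w\in C_b(\Rd)$ and $k\in C(U)$, we say that \emph{$Lw\le k$ in $U$} if $Lh(x)\le k(x)$ whenever $h\in C_b^2(\Rd)$ and $h-w$ has a global maximum at $x\in U$. If $w$ is $C^2$ in $U$, this follows from the pointwise inequality. A \emph{barrier} is a function $w\in C_0(\Omega)$, positive in $\Omega$, such that $Lw\le\lambda_0w$ in $\Omega$ for some $\lambda_0\ge0$.

\begin{lemma}\label{compare}
Let $\lambda>0$, and suppose that $Lu=g$ and $Lw\le k$ in $U$. If $u\le w$ off $U$, and $\lambda u-g\le\lambda w-k$ wherever $u>w$, then $u\le w$ on $\Rd$.
\end{lemma}

\begin{proof}
Suppose that $m=\sup(u-w)>0$. Then $K=\{u-w\ge m/2\}$ is a compact subset of $U$. For large $n$, the function $u_n-w$ has a global maximum at some $x_n\in K$. Hence
\[\lambda m/2\le g(x_n)-k(x_n)\le g(x_n)-Lu_n(x_n)\to0,\]
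a contradiction.
\end{proof}

The lemma shows that $L_\Omega$ is well defined. Indeed, if $u=0$ and $g>0$ somewhere, we reach a contradiction by taking for $-w$ a small nonnegative bump supported in $\{g>0\}$. A diagonal argument shows that $L_\Omega$ is closed. Comparison with constants gives
\begin{equation}\label{dissip}
\lambda u\le\sup_{\Omega}\,(\lambda u-L_\Omega u)^+\quad\text{for all $u\in\D(L_\Omega)$ and $\lambda>0$.}
\end{equation}

\begin{theorem}\label{killed}
Assume \eqref{local}, and suppose that $\alpha\le3/2$ or that {\rm(B)} holds for $x\in\Omega$. Then $L_\Omega$ generates a Feller semigroup $P_t^\Omega$ on $C_0(\Omega)$ if and only if there is a barrier.
\end{theorem}

\begin{proof}
Let $w$ be a barrier, and put $\lambda=\lambda_0+1$. Given $f\in C_c(\Omega)$, multiply $w$ by a constant so that $|f|\le w$. Exhaust $\Omega$ by increasing open sets $\Omega_n\subset\subset\Omega$, and take $\chi_n\in C_c^\infty(\Omega)$ with $I_{\Omega_n}\le\chi_n\le1$.

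By Theorem \ref{main}, the closure $A_n$ of $\chi_nL$ is a Feller generator. Put $u_n=(\lambda-A_n)^{-1}f$. Since $A_nu_n$ and $f$ vanish off $\Omega$, so does $u_n$. Lemma \ref{compare}, applied to $\chi_nL$, gives $|u_n|\le w$. For $m\ge n$ we have $L(u_n-u_m)=\lambda(u_n-u_m)$ in $\Omega_n$. Comparison with a constant then gives
\[\|u_n-u_m\|\le2\sup_{\Omega\setminus\Omega_n}w\to0 .\]
By a diagonal argument, the limit $u$ lies in $\D(L_\Omega)$, and $(\lambda-L_\Omega)u=f$.

Thus $\lambda-L_\Omega$ has dense range. Since $L_\Omega$ is closed and satisfies \eqref{dissip}, it follows that $\mu(\mu-L_\Omega)^{-1}$ exists and is a positive contraction for every $\mu>0$. If $h\in C_c^\infty(\Omega)$ and $u=\mu(\mu-L_\Omega)^{-1}h$, then $L(u-h)=\mu(u-h)-Lh$ in $\Omega$. Lemma \ref{compare} yields $\|u-h\|\le\mu^{-1}\sup_\Omega|Lh|$. So $\D(L_\Omega)$ is dense, and the Hille--Yosida theorem applies.

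Conversely, suppose that $L_\Omega$ generates a Feller semigroup. Take $f\in C_0(\Omega)$ positive in $\Omega$. Then $w=(1-L_\Omega)^{-1}f$ is positive in $\Omega$. Let $w_n$ approximate $w$ as in the definition of $L_\Omega$, and suppose that $h-w$ has a global maximum at $x_0\in\Omega$. Put $b(x)=e^{-|x-x_0|^2}$. For $\eta>0$ and large $n$, the function $h+\eta b-w_n$ has a global maximum at a point $x_n$, and $x_n\to x_0$. Letting $n\to\infty$ and then $\eta\to0$, we get $Lh(x_0)\le L_\Omega w(x_0)\le w(x_0)$. So $w$ is a barrier.
\end{proof}

Let $X^\Omega$ be the Feller process with semigroup $P_t^\Omega$. As usual, functions vanish at its cemetery point.

\begin{remark}
If the hypotheses of Theorem \ref{main} hold on all of $\Rd$, then $X^\Omega$ is the process $X$ of that theorem, killed at its exit time $\tau_\Omega$. To check this, let $u\in\D(L_\Omega)$, and apply Dynkin's formula to its approximations, up to the exit time from $\Omega_n$. These times increase to $\tau_\Omega$ by quasi-left continuity, and $\sup_{\Omega_n^c}|u|\to0$. Hence $u(x)=\E^x\int_0^{\tau_\Omega}e^{-\lambda t}(\lambda-L_\Omega)u(X_t)\,dt$, so the two resolvents agree.
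\end{remark}

For $0<\beta\le1$, consider the Dirichlet problem
\begin{equation}\label{DP}
\begin{aligned}
\partial_t^\beta v(x,t)&=Lv(x,t)&&\text{for $x\in\Omega$, $t>0$;}\\
v(x,0)&=f(x)&&\text{for $x\in\Omega$;}\\
v(x,t)&=0&&\text{for $x\notin\Omega$, $t\ge0$,}
\end{aligned}
\end{equation}
where $\partial_t^\beta$ is the Caputo derivative. Put $\mathbb I^\beta v(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}v(s)\,ds$. A \emph{mild solution} is a bounded continuous function $v:[0,\infty)\to C_0(\Omega)$ such that $\mathbb I^\beta v(t)\in\D(L_\Omega)$ and
\begin{equation}\label{mild}
v(t)=f+L_\Omega\,\mathbb I^\beta v(t)\quad\text{for all $t\ge0$.}
\end{equation}
Let $E_t$ be the inverse of a standard $\beta$-stable subordinator, independent of $X^\Omega$, with $E_t=t$ when $\beta=1$.

\begin{theorem}\label{FDP}
Let $0<\beta\le1$.
\begin{enumerate}
\item Assume the hypotheses of Theorem \ref{killed}, and suppose that there is a barrier. For every $f\in C_0(\Omega)$, the problem \eqref{DP} has exactly one mild solution. It is given by $v(x,t)=\E^x[f(X^\Omega_{E_t})]$, and $\|v(t)\|\le\|f\|$.
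\item Let $L$ be any operator from Theorem \ref{counter}, and suppose that $0\in\Omega$. Then there is an $f\in C_c^\infty(\Omega)$, the same for all $\beta$, for which \eqref{DP} has no mild solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a mild solution, with Laplace transform $\tilde v$. Since $L_\Omega$ is closed, \eqref{mild} shows that for every $s>0$ the function $u=s^{1-\beta}\tilde v(s)$ satisfies
\begin{equation}\label{laplace}
u\in\D(L_\Omega),\qquad(s^\beta-L_\Omega)u=f .
\end{equation}

In case (1), uniqueness follows from \eqref{laplace} and \eqref{dissip}. Existence is the subordination argument of \cite[Theorem 3.1]{BM}, which we recall. Since $E_t$ has the law of $t^\beta E_1$, the function $v(t)=\E[P^\Omega_{E_t}f]$ is continuous, and $\|v(t)\|\le\|f\|$. The formula
\[\int_0^\infty e^{-st}\,\mathbb P(E_t\in dr)\,dt=s^{\beta-1}e^{-rs^\beta}dr\]
gives $\tilde v(s)=s^{\beta-1}(s^\beta-L_\Omega)^{-1}f$. If $f\in\D(L_\Omega)$, then $v$ is bounded and continuous in the graph norm, and the two sides of \eqref{mild} have the same Laplace transform. The general case follows because $L_\Omega$ is closed and densely defined.

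In case (2), take $\lambda$ and $f$ from \eqref{obstructed} with $O=\Omega$, and use \eqref{laplace} with $s^\beta=\lambda$. Lemma \ref{compare}, applied to $u$ and to $-u$, gives $F_n^+\le u\le5/4-F_n^-$. This contradicts the continuity of $u$ at the origin.
\end{proof}

\section{Applications}\label{sec5}

To apply Theorem \ref{FDP}, it remains to find a barrier. This is easy on a bounded convex domain $\Omega$. Let $\rho(x)$ be the distance from $x$ to $\Omega^c$. For each $x\in\Omega$, a nearest supporting hyperplane gives an affine function $\ell$ with $|\nabla\ell|=1$, $\ell(x)=\rho(x)$ and $\ell_+\ge\rho$ on $\Rd$. If $h-\rho^\gamma$ has a global maximum at $x$, then so does $h-\ell_+^\gamma$. Hence, for $0<\gamma<1<\alpha$, the function $\rho^\gamma$ is a barrier as soon as
\begin{equation}\label{test}
L\ell_+^\gamma(x)\le\lambda_0\,\rho(x)^\gamma\quad\text{for all $x\in\Omega$.}
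\end{equation}

\begin{example}
This example shows the threshold within one class of problems. Let $\Omega$ be convex with $0\in\Omega$, let $1<\alpha<2$, and suppose that $M$ is not concentrated on a closed hemisphere. Assume \eqref{C2}, and that $\kappa(x,y)\ge\kappa_1>0$ for all $y$ and all $x$ near $\partial\Omega$. No lower bound is imposed in the interior.

Put $\rho=\rho(x)$ and $n=\nabla\ell$. Compensating the large jumps only changes the drift by a bounded amount. By concavity, the jumps that land in $\{\ell>0\}$ then make a nonpositive contribution. After scaling,
\[L\ell_+^\gamma(x)\le C\rho^{\gamma-1}+\rho^{\gamma-\alpha}\int_{n\cdot y\le-1}(\gamma|y|-1)\,\kappa(x,\rho y)\,\phi(dy).\]
Near the boundary, the integral is at most $C\gamma-c\kappa_1$, where $c>0$ does not depend on $n$. For small $\gamma$, the right-hand side is therefore negative near $\partial\Omega$, and it is bounded elsewhere. So \eqref{test} holds, and there is a barrier.

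Now let $d\ge2$, and let $M$ be uniform on $\{\pm e_1,\ldots,\pm e_d\}$. When $\kappa\equiv1$ and $l=0$, the operator $L$ is a sum of two-sided fractional derivatives in the coordinate directions. By Theorem \ref{FDP}, \emph{all the problems \eqref{DP} in this class are well-posed if and only if $\alpha\le3/2$}. For the converse, take the operator in Theorem \ref{counter} (i), and change $\kappa$ smoothly so that it equals one near $\partial\Omega$.
\end{example}

\begin{example}
Let $\Omega$ be convex and $1<\alpha<2$. Consider
\[Lf(x)=\int a(x,\theta)\,\mathbf D_\theta^\alpha f(x)\,M(d\theta),\]
where the fractional directional derivative is
\[\mathbf D_\theta^\alpha f(x)=\frac1{\Gamma(-\alpha)}\int_0^\infty\big[f(x-r\theta)-f(x)+r\theta\cdot\nabla f(x)\big]r^{-1-\alpha}\,dr .\]
Suppose that $a\ge0$ is bounded, and that $a(\cdot,\theta)$ is bounded in $C^2$ on compact subsets of $\Omega$, uniformly in $\theta$. After reflecting $M$, this operator has the form \eqref{L}, and \eqref{local} and (B) hold.

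If $\theta\cdot\nabla\ell\le0$, then $\mathbf D_\theta^\alpha\ell_+^{\alpha-1}(x)\le0$ by concavity. Otherwise it is zero, since the Riemann--Liouville derivative of order $\alpha$ annihilates $t^{\alpha-1}$. Thus \eqref{test} holds with $\gamma=\alpha-1$ and $\lambda_0=0$, and \eqref{DP} is well-posed for every $0<\beta\le1$.

In particular, take $\Omega=(0,2)$ and the operator of Meerschaert and Tadjeran \cite{MT},
\[L=\Gamma(1.2)\big[x^{1.8}\,\mathbb D_{[0,x]}^{1.8}+(2-x)^{1.8}\,\mathbb D_{[x,2]}^{1.8}\big].\]
Its Riemann--Liouville derivatives are $\mathbf D^{1.8}_{\pm1}$ applied to the zero extension, see \cite[Theorem 4.3]{BLM}. So $L_\Omega$ generates a Feller semigroup on $C_0(0,2)$, and the Dirichlet problem for this operator, left open in \cite[Example 4.9]{BLM}, is well-posed.
\end{example}

\begin{example}
The order may also vary in space. Let
\[N(x,dy)=a(x,\theta)\,r^{-1-\alpha(x)}\,dr\,M(d\theta),\qquad 0<\alpha_1\le\alpha(x)\le\alpha_2<2 .\]
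Assume that $a\ge0$, and that $l$, $\alpha(\cdot)$ and $a(\cdot,\theta)$ are bounded in $C_b^2(\Rd)$, uniformly in $\theta$. As in Remark \ref{regular}, take $\phi$ stable with an index in $(\alpha_2,2)$ on $B_1$, and stable with an index in $(0,\alpha_1)$ outside $B_1$. The spare powers of $r$ absorb the logarithms that come from differentiating $r^{-\alpha(x)}$, so \eqref{C2} and (B) hold. By Theorem \ref{main}, $L$ generates a unique Feller process, with the test functions as a core. Here $a$ may vanish, and $M$ may be singular or one-sided.
\end{example}

\end{document}
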